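\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem*{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bX}{\mathbf X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[A Canonical Frame at Singular Points]{A Canonical Frame for Nonholonomic Distributions at Singular Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The canonical frames known for vector distributions, from Cartan's frame of 1910 to the recent ones for all non-Goursat distributions of rank $2$, are constructed at generic points. We construct a canonical frame near every point, however singular, of a bracket generating distribution of any rank, under a condition on the brackets of low order only. In rank $2$ it suffices that the cube of the distribution be $5$-dimensional at the point. It follows that formal equivalences of such analytic germs converge. We show that both results can fail without the condition, and we disprove a conjecture of Day and Zelenko on abnormal extremals through singular points.
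\end{abstract}
\maketitle

\section{Introduction}

Let $D\subset TM$ be a distribution of rank $k$ on an $n$-dimensional manifold. Its $i$th power $D^i(q)$ is the span at $q$ of all Lie brackets of at most $i$ sections of $D$. We always assume that $D$ is \emph{bracket generating}, that is, $D^r(q)=T_qM$ for some $r$. A point is \emph{regular} if all the numbers $\dim D^i$ are constant near it, and \emph{singular} otherwise. The basic problem is \emph{to decide whether two given germs of distributions are related by a diffeomorphism}. The classical form of an answer is a canonical frame. This is a frame on a natural bundle over $M$ whose equivalences correspond exactly to those of the distribution.

Cartan \cite{Ca} found such a frame for rank $2$ distributions in dimension $5$ with $\dim D^3=5$. The theory of Tanaka and Morimoto \cite{Ta,Mo} gives one near regular points when the symbol algebra is constant and of finite type. Doubrov and Zelenko \cite{DZ1,DZ2} avoided the symbol by using abnormal extremals. For $k=2$ and $n>5$ they obtained a frame on a $(2n-1)$-dimensional bundle over the points of so-called maximal class. Day and Zelenko \cite{DaZ} recently proved that all regular points with $\dim D^3=5$ are of maximal class, and deduced a frame at generic points of every non-Goursat distribution of rank $2$. In higher rank, abnormal extremals give frames under the assumption of maximal class \cite{DZ3}. Finite-dimensionality of the symmetry algebra is known more generally \cite{Kr,DZ4}.

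The points left out by these constructions cannot in general be removed by a perturbation. For example, when $(k,n)=(2,6)$, the points with $\dim D^3=\dim D^4=5$ occur in codimension $3$ and are not of maximal class. The equivalence problem at such points is explicitly left open in \cite{DaZ}. It is conjectured there that an abnormal extremal of corank $1$ still issues from each of them.

In this paper we construct \textbf{a canonical frame at singular points, in every rank and dimension}. The hypothesis is that for some $j$ the powers $D,\dots,D^{j-1}$ have constant rank near the point, and the brackets of length at most $j$ at the point form a graded algebra of finite type. Nothing is assumed about longer brackets except that they eventually span $TM$. The hypothesis holds
\begin{itemize}
\item in rank $2$, at every point where $\dim D^3=5$;
\item in rank $k\ge3$, at every point where $\dim D^2=k(k+1)/2$;
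\item at every regular point whose Tanaka symbol is of finite type;
\item at all points of a generic distribution, if $k>3$ and $(k-3)(n-k-3)>6$.
\end{itemize}
For analytic distributions the frame answers the basic question in terms of Taylor series: two such germs are equivalent if and only if their $N$-jets are equivalent for every $N$, and every formal equivalence converges. Moreover, local symmetries extend through the singular set. The construction also allows an additional structure on $D$, such as a conformal or CR structure.

The last section contains two examples. The first disproves the conjecture of \cite{DaZ}. In the second the cube is $5$-dimensional only off a hypersurface, and on this hypersurface both the frame and the convergence theorem fail.

Our method uses jets of frames of $D$ in which no commutation relations are imposed on the derivatives. These jets form smooth bundles regardless of the singularities. We normalize them by a least squares condition, whose linear part is governed by a system of equations on a free nilpotent group.

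Several ingredients come from elsewhere. Passing to a free nilpotent group near a singular point is the idea of Rothschild and Stein \cite{RS}. Normalization by least squares is familiar from Gromov's theory of rigid structures \cite{Gr}. Characteristic varieties were used to detect finite type of regular distributions by Kruglikov \cite{Kr}. The closest results at singular points known to us concern CR manifolds, where finite determination and convergence of maps are proved by means of Segre varieties \cite{BER,KZ}.

\section{The truncated symbol of a distribution}

Fix $E=\R^k$ and a closed subgroup $G\subset GL(E)$ with finitely many components and Lie algebra $\fg$. A \emph{$G$-distribution} is a rank $k$ distribution $D$ together with a principal $G$-subbundle $P_0$ of the bundle of frames $u\colon E\to D(q)$. Equivalences are required to preserve $P_0$. For $G=GL(E)$ this is simply a distribution. All objects are $C^\infty$ unless they are called analytic.

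Let $\ff=\bigoplus_{i\ge1}\ff_i$ be the free Lie algebra generated by $\ff_1=E$, regarded as a subspace of the tensor algebra $T(E)$. A local section $Z$ of $P_0$ assigns a vector field $Z_e$ to each $e\in E$, and hence a vector field $Z_h$ to each $h\in\ff$.

Suppose that $D,\dots,D^{j-1}$ have constant rank, and put $D^0=0$. The rank of $D^j$ may vary. The Lie bracket turns
\[
\fm=\fm_1\oplus\dots\oplus\fm_j,\qquad \fm_i=D^i(q)/D^{i-1}(q),
\]
into a graded Lie algebra, in which brackets of degree greater than $j$ are set equal to zero. We call it the \emph{$j$-symbol} at $q$. A frame $u\in P_0$ identifies $\fm_1$ with $E$ and $\fm$ with a graded quotient of $\ff/\ff_{>j}$.

\begin{defin}
The $j$-symbol is \emph{of finite type} if there are no nonzero $\xi\in E_\C^*$ and $v\in E_\C$ such that
\begin{equation}\label{char}
\xi\otimes v\in\fg_\C,\qquad [v,\ker\xi]=0,\qquad [v,\fm_i]=0\ \text{ for } i\ge2 .
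\end{equation}
\end{defin}

This condition does not depend on $u$ and is open in $q$. For $G=GL(E)$ it says that $\ad v$ has rank at least $2$ on $\fm_\C$ for every nonzero $v\in E_\C$. By \cite{DR}, this is equivalent to finite-dimensionality of the Tanaka prolongation of $\fm$.

The first three cases listed in the Introduction follow by taking $j=3$, $j=2$ and $j=r$. For the fourth, take $j=2$ and put $c=n-k$. For fixed $v$, the map $\ad v\colon E/\langle v\rangle\to TM/D$ has rank at most $1$ in codimension $(k-2)(c-1)$. So the Levi forms that admit such a $v$ have codimension at least $(k-2)(c-1)-(k-1)$. This number exceeds $n$ when $(k-3)(c-3)>6$, and then a generic distribution avoids these forms by transversality. Further examples are conformal structures on distributions of rank at least $3$ (with $j=1$) and Levi nondegenerate CR structures of any codimension (with $j=2$).

We now prove the algebraic fact on which the construction rests. Fix $r\ge j$, and let $\mathcal N$ be the simply connected Lie group with Lie algebra $\fn=\ff/\ff_{>r}$. For $w\in T(E)$ let $L_w$ be the corresponding left-invariant differential operator on $\mathcal N$. The kernel of $w\mapsto L_w$ is
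\[
I=T(E)\,\ff_{>r}.
\]
Let $\cP=\bigoplus\cP_m$ be the space of polynomials on $\mathcal N$, graded by weighted degree. By the Poincar\'e--Birkhoff--Witt theorem, the formula
\begin{equation}\label{Aa}
A(w)=(L_wa)(1)
\end{equation}
identifies the elements $a\in\cP_m\otimes\fg$ with the linear maps $A\colon E^{\otimes m}\to\fg$ that vanish on $I\cap E^{\otimes m}$.

The algebra $\ff$ acts on $\cP\otimes\fm$ by $h\cdot V=L_hV+[h,V]$. Since $\ff$ is free, for each $a\in\cP\ot\fg$ there is a unique linear map $c_a\colon\ff\to\cP\otimes\fm$ such that
\begin{equation}\label{cocycle}
c_a(e)=ae\quad(e\in E),\qquad c_a([h,h'])=h\cdot c_a(h')-h'\cdot c_a(h).
\end{equation}
Put
\[
\cK_m=\{a\in\cP_m\otimes\fg:\ c_a(h)(1)=0\ \text{ for all } h\in\ff_{>r}\}.
\]
If $a\in\cP_m\otimes\fg$ and $h\in\ff_N$, then $c_a(h)(1)\in\fm_{N-m}$ by homogeneity. So for $m\ge r$ the con\-di\-tions that define $\cK_m$ involve only $h\in\ff_{m+1},\dots,\ff_{m+j}$.

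\begin{lemma}\label{alg}
There is an integer $m>r$, depending only on $\fg$ and $r$, such that $\cK_m=0$ for all $j\le r$ and all $j$-symbols of finite type.
\end{lemma}

\begin{proof}
\emph{Step 1: if $a\in\cK_m$, then $c_a(\ff_{>r})=0$.} The ideal $\ff_{>r}$ acts trivially on $\cP\otimes\fm$. Hence $c_a([e,h])=e\cdot c_a(h)$ for $h\in\ff_{>r}$, and $W=c_a(\ff_{>r})$ is a submodule. All its elements vanish at $1$. For $V\in W$ we have
\[
L_wL_eV=L_w(e\cdot V)-[e,L_wV].
\]
Induction on the length of $w$ shows that $L_wV(1)=0$ for all $w$ and all $V\in W$. Thus $W=0$.

\emph{Step 2: a primitive.} By Step 1, $c_a$ is defined on $\fn$. The group $\mathcal N$ acts on $\fm$ by a polynomial representation $\Ad$, and $L_h(\Ad V)=\Ad(h\cdot V)$. By \eqref{cocycle}, the $\fm$-valued polynomial $1$-form $L_h\mapsto\Ad c_a(h)$ is closed. It therefore equals $d(\Ad V)$ for some $V=V_1+\dots+V_j\in\cP\otimes\fm$. Then $e\cdot V=ae$. So $a$ is the map $e\mapsto L_eV_1$, and $V$ satisfies
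\begin{equation}\label{syst}
(e\mapsto L_eV_1)\in\fg,\qquad L_eV_{i+1}+[e,V_i]=0\quad(e\in E,\ 1\le i<j).
\end{equation}

\emph{Step 3: the polynomial solutions of \eqref{syst} form a finite-dimensional space.} Let $\mathcal M$ be the $U(\fn_\C)$-module generated by $\fm_\C^*$ with relations \eqref{syst}. Evaluation at $1$ embeds the space of polynomial solutions into $\mathcal M^*$, so it suffices to prove that $\dim\mathcal M<\infty$.

Filter $U(\fn_\C)$ by the usual order, and give the generators from $\fm_i^*$ the degree $-i$. This defines a good filtration of $\mathcal M$. If $\xi\in\fn_\C^*$ lies in the support of the $S(\fn_\C)$-module $\gr\mathcal M$, then the system
\[
\xi|_E\otimes v_1\in\fg_\C,\qquad [e,v_i]=-\xi(e)v_{i+1}\quad(1\le i\le j,\ v_{j+1}=0)
\]
has a nonzero solution with $v_i\in(\fm_i)_\C$.

Suppose that $\xi|_E\ne0$. Then $v_1$ determines the other $v_i$, so $v_1\neq0$. The elements of $E$ act on the span of the $v_i$ as multiples of a single operator. Hence all their brackets annihilate $v_1$. The pair $(\xi|_E,v_1)$ then satisfies \eqref{char}, contrary to the hypothesis. So $\xi|_E=0$ on the support, and $E$ lies in the radical $J$ of the annihilator of $\gr\mathcal M$.

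Gabber's theorem \cite{Ga} states that, for any finitely generated $U(\fn_\C)$-module with a good filtration, this radical is closed under the Poisson bracket of $S(\fn_\C)$. Since $E$ generates $\fn$, we get $\fn\subset J$. Thus $\gr\mathcal M$ is finite-dimensional, and so is $\mathcal M$.

Steps 2 and 3 show that $\bigoplus_m\cK_m$ is finite-dimensional for each symbol of finite type.

\emph{Step 4: uniformity.} Right-invariant differentiations commute with the operators $L_h$. By Step 1, those along $E$ map $\cK_{m+1}$ into $\cK_m$, and together they annihilate no nonconstant polynomial. So $\cK_m=0$ implies $\cK_{m+1}=0$. The graded quotients $\fm$ of $\ff/\ff_{>j}$ with $\fm_1=E$ form a real algebraic variety. Those with $\cK_m\ne0$ form a Zariski closed subset, since this is a rank condition. These subsets decrease with $m$, so they stabilize. Their common value for large $m$ contains no symbol of finite type.
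\end{proof}

\section{The canonical lift of a distribution}

Throughout this section $D$ is a $G$-distribution satisfying the following hypothesis, for some $j\le r$:
\begin{itemize}
\item[(H)] $D^r=TM$, the powers $D,\dots,D^{j-1}$ have constant rank, and the $j$-symbol is of finite type at every point.
\end{itemize}
If the $j$-symbol is defined near a point and is of finite type at that point, then (H) holds in a neighborhood of it. We fix $m$ as in Lemma \ref{alg}, and an inner product on $E$. The latter induces inner products on $T(E)$, $\ff$ and $\fg$.

We first define a tower of bundles
\[
M=P_{-1}\leftarrow P_0\leftarrow P_1\leftarrow\cdots,
\]
in which every point of $P_l$, $l\ge0$, is a linear map from $E$ to a tangent space of $P_{l-1}$. This is already true of $P_0$. A point of $P_{l+1}$ over $p\in P_l$ is a linear map $H\colon E\to T_pP_l$ whose projection to $TP_{l-1}$ is $p$.

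For a function $f$ on $P_l$, define a function on $P_{l+1}$ by
\[
(\bX_ef)(H)=df(He).
\]
This is compatible with pull-backs along the tower, so the $\bX_e$ are derivations of the algebra $\bigcup_lC^\infty(P_l)$. Composing them gives operators $\bX_w$ for $w\in T(E)$, and $\bX_h$ is a derivation when $h\in\ff$.

Choose a local section $Z$ of $P_0$ and write $u=Z\circ g$ with $g\in G$. For words $w$ in a basis of $E$, define $\fg$-valued functions by
\[
g_e=g^{-1}\bX_eg,\qquad g_{ew}=\bX_eg_w,
\]
and extend $g_w$ linearly in $w$. A point of $P_{l+1}$ is specified by choosing freely the values of $\bX_e$ on the last group of fiber coordinates of $P_l$. Hence $g$ and the $g_w$ with $1\le|w|\le l$ are fiber coordinates for $P_l\to M$.

A change of $Z$ adds to $g_w$ a function on $P_{|w|-1}$. Therefore, for $l\ge1$, the translations
\begin{equation}\label{transl}
g_w\mapsto g_w+A(w)\quad(|w|=l),\qquad A\in\Hom(E^{\otimes l},\fg),
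\end{equation}
do not depend on $Z$. They make $P_l\to P_{l-1}$ an affine bundle.

Next we introduce two families of natural functions on the tower. For $h\in\ff_N$, the restriction of $\bX_h$ to $C^\infty(M)$ defines a map $\Theta_h\colon P_{N-1}\to TM$.

\begin{lemma}\label{theta}
\textup{(a)} At every point over $q$, the vectors $\Theta_h$ with $h\in\ff_{\le i}$ span $D^i(q)$.

\textup{(b)} Let $1\le i\le j$ and $h\in\ff_{m+i}$. Then $\Theta_h\bmod D^{i-1}$ is a function on $P_m$, and it is affine on the fibers of $P_m\to P_{m-1}$. If $A$ and $a$ are related by \eqref{Aa}, the translation by $A$ adds to it the element $c_a(h)(1)\in\fm_i\subset T_qM/D^{i-1}(q)$.
\end{lemma}

\begin{proof}
Define $\ff$-valued functions $\phi(h)$ on the tower by
\begin{equation}\label{rec}
\phi(e)=ge,\qquad
\phi([h,h'])=\bX_h\phi(h')-\bX_{h'}\phi(h)+[\phi(h),\phi(h')].
\end{equation}
By the Leibniz rule and induction, $\Theta_h$ is the value at $q$ of the vector field $Z_{h'}$, where $h'$ is the value of $\phi(h)$ at the given point of the tower.

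Give $g$ the weight $0$ and $g_w$ the weight $|w|$. For $h\in\ff_N$, the component $\phi_i(h)\in\ff_i$ is a polynomial in $g$ and the $g_w$, homogeneous of weight $N-i$. The top component $\phi_N(h)$ is the image of $h$ under the automorphism of $\ff$ induced by $g$. This proves (a).

Now let $N=m+i$. The components of $\phi(h)$ of degree less than $i$ contribute vectors in $D^{i-1}$. Those of degree greater than $i$ have weight less than $m$, so they are functions on $P_{m-1}$. The component $\phi_i(h)$ has weight $m$. It is therefore affine in the $g_w$ with $|w|=m$, and the coefficients of these variables depend only on $g$.

To compute the coefficients, choose $Z$ so that $g=1$ at the given point, and linearize \eqref{rec} at $g=1$, $g_w=0$, where $\phi(h)=h$. Writing $\gamma$ for the variation of $g$ and $c$ for that of $\phi$, we get
\[
c(e)=\gamma e,\qquad
c([h,h'])=\bX_hc(h')+[h,c(h')]-\bX_{h'}c(h)-[h',c(h)],
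\]
and the variation of $g_w$ is $\bX_w\gamma$. Substitute $A(w)=(L_wa)(1)$ for this variation and project from $\ff$ to $\fm$. The recursion becomes \eqref{cocycle}, evaluated at $1$.
\end{proof}

By part (a), each point of $P_{r-1}$ over $q$ gives a surjection $\Theta\colon\ff_{\le r}\to T_qM$. Let $\sigma$ be its right inverse with image orthogonal to $\ker\Theta$. It depends smoothly on the point, \emph{whether or not $q$ is regular}. Through $\sigma$, the space $T_qM$ and its quotients $T_qM/D^{i-1}(q)$, $i\le j$, acquire inner products that are smooth on $P_{r-1}$.

For $h\in\ff_N$ with $N>r$, the derivation $\bX_h-\bX_{\sigma\Theta_h}$ annihilates $C^\infty(M)$. At each point of $P_N$ it thus defines a vertical tangent vector to the principal bundle $P_0$, that is, an element $\kappa_h\in\fg$. In coordinates,
\[
\kappa_h=g^{-1}\bX_hg-g^{-1}\bX_{\sigma\Theta_h}g .
\]
The first term is $g_h$ plus a function on $P_{N-1}$. The second is a function on $P_{N-1}$, because $N>r$. Consequently, if $|w|+N=m$, then
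\begin{equation}\label{kappa}
\bX_w\kappa_h=g_{wh}+(\text{a function on }P_{m-1}).
\end{equation}

Let $\mathcal T$ be the collection of the following functions on $P_m$, regarded as linear in $h$ and $w$:
\[
\Theta_h\bmod D^{i-1}\quad(h\in\ff_{m+i},\ 1\le i\le j),
\]
\[
\bX_w\kappa_h\quad(h\in\ff_N,\ r<N\le m,\ w\in E^{\otimes(m-N)}).
\]
It takes values in a Euclidean vector bundle over $P_{m-1}$, and it does not depend on $Z$.

\begin{prop}\label{section}
On each fiber of $P_m\to P_{m-1}$ the function $|\mathcal T|^2$ has a unique point of minimum. These points form a smooth section, which is analytic if $(D,P_0)$ is analytic.
\end{prop}

\begin{proof}
By Lemma \ref{theta} and \eqref{kappa}, $\mathcal T$ is affine on each fiber. Write it as $\mathcal T_0+\Lambda A$, and suppose that $\Lambda A=0$. By \eqref{kappa}, $A$ vanishes on all products $wh$ as above, that is, on $I\cap E^{\otimes m}$. So $A$ corresponds to some $a\in\cP_m\otimes\fg$. By Lemma \ref{theta}(b), $a\in\cK_m$, and Lemma \ref{alg} gives $A=0$. Thus $\Lambda$ is injective at every point, and the minimum is attained exactly at $A=-(\Lambda^*\Lambda)^{-1}\Lambda^*\mathcal T_0$.
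\end{proof}

Put $P=P_{m-1}$. By the definition of $P_m$, this section is a linear family of vector fields $X_e$, $e\in E$, on $P$. They agree with $\bX_e$ on functions on $P_{m-2}$. We call them the \emph{canonical lift} of $D$.

\section{The main theorem}

Put $l=m-1$. For $A\in\Hom(E^{\otimes l},\fg)$ let $\partial_A$ be the vector field on $P$ that generates the translations \eqref{transl}. Let $\mathbf h=(h_1,\dots,h_n)$ be a list of Lie monomials of length at most $r$ in a fixed basis of $E$, beginning with this basis. Let $\Sigma_{\mathbf h}\subset P$ be the open set where $\Theta_{h_1},\dots,\Theta_{h_n}$ are linearly independent. By Lemma \ref{theta}(a), these finitely many sets cover $P$.

\begin{theor}
Let $D$ be a $G$-distribution satisfying \textup{(H)}. Each $\Sigma_{\mathbf h}$ carries a canonical frame, given by a fixed list of iterated brackets of the fields $X_e$ and $\partial_A$. The frame depends on a finite jet of $(D,P_0)$, and it is analytic if $(D,P_0)$ is analytic.

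Let $D'$ be another $G$-distribution on an $n$-manifold $M'$, satisfying \textup{(H)} with the same $j$ and $r$. Let $p\in\Sigma_{\mathbf h}$ be any point, with projection $q\in M$. Then lifting to $P$ is a bijection between germs at $q$ of equivalences from $D$ to $D'$, and germs at $p$ of diffeomorphisms into $\Sigma'_{\mathbf h}$ that match the canonical frames.
\end{theor}

\begin{proof}
Fix a basis vector $e\in E$ and the dual covector $e^*$. For $0\le i\le l$ and $B\in\Hom(E^{\otimes(l-i)},\fg)$, put
\[
Y_{i,B}=(-\ad X_e)^i\,\partial_A,\qquad A=(e^*)^{\otimes i}\otimes B .
\]
If a vector field $Y$ annihilates all functions on $P_s$, where $s<l$, then $[Y,X_e]f=Y(\bX_ef)$ for every such function $f$. Induction on $i$ now shows that $Y_{i,B}$ annihilates the functions on $P_{l-i-1}$, and that it projects on $P_{l-i}$ to the generator of the translation by $B$. For $i=l$ it projects to the fundamental field of $B\in\fg$. Thus, as $i$ varies and $B$ runs over a basis, the $Y_{i,B}$ form a frame of the vertical bundle of $P\to M$.

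For $h\in\ff_{\le r}$, the bracket $X_h$ of the fields $X_e$ projects to $\Theta_h$, because $r<m$. So the fields $X_{h_1},\dots,X_{h_n}$ complete the $Y_{i,B}$ to a frame on $\Sigma_{\mathbf h}$. Proposition \ref{section} and the formulas of Section 3 give the assertions on finite jets and analyticity.

An equivalence $\varphi$ lifts to maps $\varphi_s$ of all the bundles $P_s$. These lifts respect the operators $\bX_e$ and the translations. They therefore respect $\Theta$, $\sigma$, $\kappa$ and $|\mathcal T|^2$, and so $\varphi_l$ matches the frames.

Conversely, let $\Psi$ be a germ at $p$ that matches the frames. It preserves the vertical bundle, so it covers a germ $\varphi\colon(M,q)\to M'$. Let $\pi_s\colon P\to P_s$ be the projections. By construction, for $0\le s\le l$ the point $\pi_s(p')$ is the linear map
\begin{equation}\label{recover}
e\mapsto(\pi_{s-1})_*X_e(p'),\qquad p'\in P .
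\end{equation}
Since $\Psi$ matches the fields $X_e$, the case $s=0$ shows that $\varphi_*$ sends the frame $\pi_0(p')$ to the frame $\pi_0(\Psi(p'))\in P_0'$. Hence $\varphi$ is an equivalence. Induction on $s$ in \eqref{recover} gives $\pi_s\circ\Psi=\varphi_s\circ\pi_s$. For $s=l$ this says that $\Psi$ is the lift of $\varphi$.
\end{proof}

\begin{cor}\label{lie}
Suppose that \textup{(H)} holds and $M$ is connected. Then an equivalence is determined by its $m$-jet at any one point, and the symmetry group of $(D,P_0)$ is a Lie group that acts freely on $P$.
\end{cor}

\begin{proof}
The $m$-jet at $q$ determines the lift over $q$. The set where two lifts agree is closed. It is also open, since both lifts intertwine the flows of a frame. So it contains a component of $P$, and every component projects onto $M$.

The fields $Y_{i,B}$ and $X_h$, $h\in\ff_{\le r}$, present $TP$ as a quotient of a trivial Euclidean bundle. This defines a Riemannian metric on $P$. By the theorem, the lifted symmetries are exactly the isometries that preserve these fields and permute the fibers over $M$. They form a closed subgroup of the isometry group, which is a Lie group by the Myers--Steenrod theorem.
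\end{proof}

In the next statement, the germs are assumed to satisfy (H) near their base points. A \emph{formal equivalence} is an invertible formal map that carries the Taylor series of $(D,P_0)$ to that of $(D',P'_0)$.

\begin{cor}\label{analytic}
Let $(D,q)$ and $(D',q')$ be germs of analytic $G$-distributions.
\begin{enumerate}
\item Every formal equivalence between them converges, and every smooth equivalence is analytic.
\item If $G=GL(E)$, the germs are analytically equivalent if and only if their $N$-jets are equivalent for every $N$.
\item The sheaf of infinitesimal symmetries of $D$ is locally constant. On a simply connected manifold where \textup{(H)} holds, every local infinitesimal symmetry therefore extends globally.
\item Let $\mathfrak s_q$ be the algebra of germs of infinitesimal symmetries vanishing at $q$. Near any $p$ over $q$, the frame reduces to a natural submanifold of $P$ of dimension $n+\dim\mathfrak s_q$ that submerses onto a neighborhood of $q$.
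\end{enumerate}
\end{cor}

The dimension in (4) is the least possible, since $\mathfrak s_q$ acts freely on the fiber over $q$ of any bundle with a canonical frame.

\begin{proof}
(1) In the coordinates of Section 3 the frame is given by universal formulas in a finite jet of $Z$. Hence a formal equivalence lifts to a formal map $(P,p)\to(P',p')$ that matches the Taylor series of the frames. Use the exponential coordinates of the two frames, centered at $p$ and $p'$. These coordinates are analytic, and in them any formal or smooth map that matches the frames is the identity. So the lift is analytic, and the same is true of its projection.

(2) Let $S_N$ be the set of $N$-jets of diffeomorphisms that match the $(N-1)$-jets of the germs. If it is nonempty, it is a coset of a real algebraic group. The images of $S_{N'}$ in $S_N$, for $N'\ge N$, then form a decreasing sequence of cosets of Lie subgroups with finitely many components. Such a sequence stabilizes. The stable images form a surjective inverse system of nonempty sets. Its limit contains a formal equivalence, and (1) applies.

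(3) Let $\mathcal I$ consist of the structure functions of the frame and all their iterated derivatives along it. Near $p$, the differentials of these functions generate a finitely generated module of analytic $1$-forms. This module is invariant under Lie derivatives along the frame. Its generators thus satisfy a linear differential equation along each trajectory, and so the rank of $d\mathcal I$ is constant near $p$.

By Cartan's theorem on frames of constant rank \cite[Ch.~VII, \S4]{St}, evaluation at a point identifies the germs of vector fields commuting with the frame with the common kernel of $d\mathcal I$. By our theorem, these germs are the lifts of the infinitesimal symmetries of $D$. So the stalks of the sheaf of symmetries have locally constant dimension. A symmetry on a connected set is determined by its germ at one point, by Corollary \ref{lie}, and the claim follows.

(4) Choose $I_1,\dots,I_d\in\mathcal I$ and vertical frame fields $Y_1,\dots,Y_d$ with $\det(Y_aI_b)(p)\ne0$, where $d$ is maximal. The vertical part of the common kernel of $d\mathcal I$ at $p$ is $\mathfrak s_q$. Hence the level set of $I_1,\dots,I_d$ through $p$ has the stated dimension and submerses onto a neighborhood of $q$. Project the remaining frame fields to it along $Y_1,\dots,Y_d$. The same functions, constants and fields define the reduction for any other distribution, so the result is natural. The converse part of the theorem persists, because the projected fields still determine the vertical bundle and the frame $\pi_0(p')$.
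\end{proof}

\begin{cor}\label{ranktwo}
Let $D$ be a bracket generating distribution of rank $2$ on an $n$-dimensional manifold. The theorem and Corollaries \ref{lie} and \ref{analytic} apply near every point $q$ with $\dim D^3(q)=5$, whatever the class of $D$ at $q$. If $n>5$, the algebra of germs of infinitesimal symmetries at $q$ has dimension at most $2n-1$.
\end{cor}

\begin{proof}
Near $q$ the square has rank $3$, and the bracket $\fm_1\otimes\fm_2\to\fm_3$ is an isomorphism. So \eqref{char} has no solutions for $j=3$. By \cite[Theorem 1.2]{DaZ}, every neighborhood of $q$ contains points of maximal class, where the bound $2n-1$ holds by \cite{DZ1,DZ2}. Passing from a connected neighborhood of $q$ to the germ at such a point is injective on symmetries, by Corollary \ref{lie}.
\end{proof}

\section{Discussion}

\subsection{Distributions of non-maximal class}
One might hope to reach a point of maximal class by moving along an abnormal extremal from a singular point. The following example shows that this can be impossible.

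An \emph{abnormal lift} of a Lipschitz horizontal curve is a solution $\lambda(t)$ of the adjoint equation along the curve that annihilates $D$. The dimension of the space of these lifts is the \emph{corank} of the curve, and the curve is \emph{abnormal} if its corank is positive. An extremal that passes through a covector of maximal class has corank $1$. Day and Zelenko conjecture \cite[\S1.2]{DaZ} that a bracket generating rank $2$ distribution with $5$-dimensional cube has an abnormal curve of corank $1$ starting at every point.

\begin{prop}
For every $n\ge7$ there is a polynomial bracket generating rank $2$ distribution on $\R^n$, with $5$-dimensional cube everywhere, such that every abnormal curve starting at the origin has corank at least $n-5$.
\end{prop}

\begin{proof}
Use coordinates $(x,y,z,v_1,v_2,w_1,\dots,w_{n-5})$, put $s=x^2+y^2$, and let $D$ be spanned by
\[
X=\partial_x-y\partial_z+z\partial_{v_1}+2x\sum_i z^{i+2}\partial_{w_i},\qquad
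Y=\partial_y+x\partial_z+z\partial_{v_2}+2y\sum_i z^{i+2}\partial_{w_i}.
\]
Then
\[
F=[X,Y]=2\partial_z-x\partial_{v_1}-y\partial_{v_2}-2s\sum_i(i+2)z^{i+1}\partial_{w_i}.
\]
The fields $[X,F]$ and $[Y,F]$ have only $v$- and $w$-components. Let a covector $\lambda$ have components $a,b,c_i$ along $dv_1,dv_2,dw_i$, and put $Q(z)=\sum c_iz^{i+2}$. A direct computation gives
\begin{equation}\label{h45}
\begin{aligned}
\lambda([X,F])&=-3a-8xQ'+2syQ'',\\
\lambda([Y,F])&=-3b-8yQ'-2sxQ''.
\end{aligned}
\end{equation}
So the cube is $5$-dimensional. If $\lambda$ annihilates all brackets at some point, then the polynomials \eqref{h45} vanish there together with all their derivatives along $X$ and $Y$. They then vanish identically, which forces $\lambda=0$. Thus $D$ is bracket generating.

Along an abnormal lift the numbers $a,b,c_i$ are constant. Differentiating $\lambda(X)=\lambda(Y)=0$ shows that $\lambda(F)$ vanishes almost everywhere on the set where the velocity is nonzero. It follows that $\lambda(F)\equiv0$ along a nonconstant curve. Differentiating once more and using $\dot z=x\dot y-y\dot x$, we get
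\begin{equation}\label{abn}
3(a\dot x+b\dot y)+4Q'(z)\,\dot s+2s\,Q''(z)\,\dot z=0 .
\end{equation}
Conversely, constants satisfying \eqref{abn} determine a unique lift. So the corank of a nonconstant curve is the dimension of the space of such constants.

Consider a nonconstant curve from the origin that satisfies \eqref{abn} with $(a,b,c)\ne0$. We claim that $z\equiv0$ on it.

Suppose first that $(a,b)\ne0$. Since $Q'(0)=Q''(0)=0$, equation \eqref{abn} defines a smooth horizontal line field near the plane $z=0$ of the $(x,y,z)$-space. The line $\{z=0,\ ax+by=0\}$ is one of its leaves, so the curve stays on this line.

Suppose now that $a=b=0$. Then \eqref{abn} implies that $s^2Q'(z)$ is constant, hence zero. Where $s\ne0$, the value of $z$ is a root of the nonzero polynomial $Q'$, so $z$ is locally constant. Where $s=0$, we have $\dot z=0$ almost everywhere. This proves the claim.

A curve with $z\equiv0$ satisfies \eqref{abn} with $a=b=0$ and arbitrary $c$, so its corank is at least $n-5$. A constant curve has corank $n-2$.
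\end{proof}

Thus the conjecture is false. By Corollary \ref{ranktwo}, these distributions nevertheless have a canonical frame over a full neighborhood of the origin.

\subsection{Points where the cube degenerates}
The hypothesis of Corollary \ref{ranktwo} must be imposed at the point itself. It is not enough for it to hold on a dense open set. The reason is that an irregular singular point may appear in the equations for equivalences. Kossovskiy and Shafikov \cite{KS} found the same mechanism in CR geometry.

For $\varepsilon\in\{0,1\}$, consider the Monge equation
\[
z'=f_\varepsilon[y]=x^4(y'')^2+(y')^2+2\varepsilon x^2y .
\]
Its distribution $D_\varepsilon$ on $\R^5$ is spanned by $\partial_{y_2}$ and $X=\partial_x+y_1\partial_y+y_2\partial_{y_1}+f_\varepsilon\partial_z$.

\begin{prop}
Both distributions are bracket generating, and their cubes are $5$-dimensional exactly where $x\neq0$. The distribution $D_0$ has a smooth symmetry that is the identity for $x\le0$ but not near the origin. Hence it has no canonical frame near the origin. The germs of $D_0$ and $D_1$ at the origin are formally equivalent but not analytically equivalent.
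\end{prop}

\begin{proof}
We have
\[
F=[\partial_{y_2},X]=\partial_{y_1}+2x^4y_2\partial_z,\qquad
[F,X]=\partial_y+(2y_1-8x^3y_2)\partial_z,
\]
as well as $[\partial_{y_2},F]=2x^4\partial_z$ and $[F,[F,X]]=2\partial_z$. This gives the first assertion.

Let $\psi(x)$ be a smooth or formal solution of the Euler--Lagrange equation
\begin{equation}\label{EL}
(x^4\psi'')''-\psi''+\varepsilon x^2=0 .
\end{equation}
Then
\[
f_\varepsilon[y+\psi]=f_0[y]+f_\varepsilon[\psi]+\frac{dR}{dx},\qquad
R=2\bigl(x^4\psi''y'-(x^4\psi'')'y+\psi'y\bigr).
\]
So the substitution $y\mapsto y+\psi$, $z\mapsto z+R+\int_0^xf_\varepsilon[\psi]\,dx$ carries $D_0$ to $D_\varepsilon$.

For $\varepsilon=0$, take $\psi=xe^{-1/x}$ for $x>0$ and $\psi=0$ for $x\le0$. Then $x^4\psi''=\psi$, so \eqref{EL} holds, and we obtain the required symmetry.

For $\varepsilon=1$, equation \eqref{EL} determines the Taylor series of $\psi''$ uniquely:
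\[
\psi''=\frac1{24}\sum_{i\ge1}(2i+2)!\,x^{2i}.
\]
Taking $\psi=O(x^4)$ gives a formal equivalence that fixes the origin.

An analytic equivalence would preserve the hypersurface $x=0$. It would take the abnormal curve $y=z=0$ of $D_0$ to an analytic abnormal curve of $D_1$ transversal to this hypersurface. Along such a curve the multiplier of $dz$ is a nonzero constant, so $y(x)$ satisfies \eqref{EL}. This is impossible, because the series above diverges.
\end{proof}

\subsection{Connection with Tanaka theory}
In Tanaka's construction, the $m$th normalization is governed by the infinitesimal symmetries of degree $m$ of the nilpotent group of the symbol. At a singular point there is no such group. System \eqref{syst} replaces these symmetries by infinitesimal horizontal maps from a \emph{larger} group, the free group $\mathcal N$, to a \emph{smaller} one, the group of the truncated symbol. Both groups are defined at singular points. Lemma \ref{alg} says that the space of these maps is still finite-dimensional.

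This generality has a cost. Before the reduction in Corollary \ref{analytic}, the bundle $P$ is much larger than those of \cite{Ta} and \cite{DZ1}, and we do not claim that the frame is a Cartan connection. Our proof also gives no explicit value of $m$. We do not know whether, for rank $2$ distributions with $5$-dimensional cube, the order of jet determination can be bounded independently of $r$.

\begin{thebibliography}{DZ4}
\bibitem[BER]{BER} M.\,S. Baouendi, P. Ebenfelt, L.\,P. Rothschild, \emph{Convergence and finite determination of formal CR mappings}, J. Amer. Math. Soc. 13 (2000), 697--723.
\bibitem[Ca]{Ca} \'E. Cartan, \emph{Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ecole Norm. Sup. 27 (1910), 109--192.
\bibitem[DaZ]{DaZ} N. Day, I. Zelenko, \emph{Canonical frames for bracket generating rank 2 distributions which are not Goursat}, arXiv:2508.09307.
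\bibitem[DR]{DR} B. Doubrov, O. Radko, \emph{Graded nilpotent Lie algebras of infinite type}, J. Lie Theory 20 (2010), 525--541.
\bibitem[DZ1]{DZ1} B. Doubrov, I. Zelenko, \emph{A canonical frame for nonholonomic rank two distributions of maximal class}, C. R. Math. Acad. Sci. Paris 342 (2006), 589--594.
\bibitem[DZ2]{DZ2} B. Doubrov, I. Zelenko, \emph{On local geometry of non-holonomic rank 2 distributions}, J. London Math. Soc. 80 (2009), 545--566.
\bibitem[DZ3]{DZ3} B. Doubrov, I. Zelenko, \emph{On local geometry of vector distributions with given Jacobi symbols}, arXiv:1610.09577.
\bibitem[DZ4]{DZ4} B. Doubrov, I. Zelenko, \emph{Generalized pseudo-product structures and finite type distributions via abnormal extremals}, arXiv:2605.12307.
\bibitem[Ga]{Ga} O. Gabber, \emph{The integrability of the characteristic variety}, Amer. J. Math. 103 (1981), 445--468.
\bibitem[Gr]{Gr} M. Gromov, \emph{Rigid transformations groups}, in: G\'eom\'etrie diff\'erentielle (Paris, 1986), Hermann, 1988, 65--139.
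\bibitem[KZ]{KZ} S.-Y. Kim, D. Zaitsev, \emph{Equivalence and embedding problems for CR-structures of any codimension}, Topology 44 (2005), 557--584.
\bibitem[KS]{KS} I. Kossovskiy, R. Shafikov, \emph{Divergent CR-equivalences and meromorphic differential equations}, J. Eur. Math. Soc. 18 (2016), 2785--2819.
\bibitem[Kr]{Kr} B. Kruglikov, \emph{Finite-dimensionality in Tanaka theory}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 75--90.
\bibitem[Mo]{Mo} T. Morimoto, \emph{Geometric structures on filtered manifolds}, Hokkaido Math. J. 22 (1993), 263--347.
\bibitem[RS]{RS} L.\,P. Rothschild, E.\,M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976), 247--320.
\bibitem[St]{St} S. Sternberg, \emph{Lectures on Differential Geometry}, Prentice-Hall, 1964.
\bibitem[Ta]{Ta} N. Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. 10 (1970), 1--82.
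\end{thebibliography}
\end{document}
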